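\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\keywords{Kirchhoff equation, structural damping, fractional powers of operators, finite energy solutions, uniqueness and non-uniqueness}

\begin{document}

\title[Uniqueness for damped Kirchhoff equations]{The sharp uniqueness threshold for Kirchhoff equations with weak structural damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem
\begin{equation*}
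\begin{cases}
u''(t)+2\delta A^{\sigma}u'(t)+\big(1+|A^{1/2}u(t)|^{2}\big)Au(t)=0, & 0<\sigma<\tfrac12,\\
u(0)=u_0,\quad u'(0)=u_1, &
\end{cases}
\end{equation*}
where $\delta>0$ and $A$ is, for instance, the Dirichlet Laplacian of a bounded open set. Medeiros and Milla Miranda proved in 1990 that finite energy solutions exist for $0<\sigma\le1$ and are unique for $1/2\le\sigma\le1$. We show that they are not unique for any $0<\sigma<1/2$. More precisely, uniqueness holds in $D(A^{\alpha+1/2})\times D(A^{\alpha})$ if and only if $\alpha\ge(1-2\sigma)/4$. Below this value there are arbitrarily small data with a continuum of global solutions, all of which are smooth for $t>0$ and satisfy the energy identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the uniqueness of solutions to Kirchhoff equations with a damping of fractional order. We consider the initial-value problem
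\begin{equation}\label{EQ}
\begin{cases}
u''(t)+2\delta A^{\sigma}u'(t)+m\big(|A^{1/2}u(t)|^{2}\big)Au(t)=0, & t>0,\\
u(0)=u_0,\quad u'(0)=u_1. &
\end{cases}
\end{equation}
In \eqref{EQ}, $A$ is a positive self-adjoint operator with compact resolvent in a real Hilbert space $H$, $\delta$ and $\sigma$ are positive numbers, and $m$ is a positive function. The basic example is
\begin{equation}\label{PDE}
u_{tt}+2\delta(-\Delta)^{\sigma}u_t-\Big(1+\int_\Omega|\nabla u|^2\,dx\Big)\Delta u=0\quad\text{in }\Omega\times(0,\infty),
\end{equation}
with Dirichlet boundary conditions. It describes a string or a membrane whose tension depends on its total elongation, and whose internal friction grows like a power of the frequency.

For $\delta=0$ and Lipschitz $m$, problem \eqref{EQ} is locally well-posed in $D(A^{3/4})\times D(A^{1/4})$; see \cite{Be,AP}. Solutions are also known for some very lacunary data of lower regularity \cite{GG-gap}. The damping allows one to reach arbitrary data in the energy space $D(A^{1/2})\times H$. The case $\sigma=1$ was studied in \cite{Ni,MP}. Medeiros and Milla Miranda \cite{MM} constructed global weak solutions for $0<\sigma\le1$, and obtained their uniqueness for $1/2\le\sigma\le1$. To our knowledge, uniqueness in the range $0<\sigma<1/2$ has remained open since then.

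The closest result in that range is due to Ghisi and Gobbino \cite{GG-strong}. For Lipschitz $m$ they proved local existence, and global existence for small data, in $D(A^{\alpha+1/2})\times D(A^\alpha)$ when $\alpha_0\le\alpha<1/4$, where
\begin{equation}\label{alpha0}
\alpha_0:=\frac{1-2\sigma}{4}.
\end{equation}
They observed that $\alpha_0$ is the limit of the linear theory \cite{GG-lin}, and left open what happens beyond it. The linear counterexamples do not decide this, because in \eqref{EQ} the coefficient cannot be prescribed. It is produced by the solution itself.

We answer both uniqueness questions. The main features of our results are the following.

\begin{itemize}
\item The threshold is exact. Solutions are unique for $\alpha\ge\alpha_0$, the endpoint included, and they are not unique for any $0\le\alpha<\alpha_0$. In particular the restriction $\sigma\ge1/2$ in \cite{MM} cannot be relaxed.

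\item Neither the equation nor the operator is designed for the counterexample. It concerns the classical law $m(s)=1+s$, without external force, for every $\delta>0$. It applies to \eqref{PDE} in every bounded open set.

\item The usual admissibility conditions do not restore uniqueness. Our solutions are small, global, strongly continuous at $t=0$ and smooth for $t>0$, and they satisfy the energy identity.
\end{itemize}

Our first main result (Theorem \ref{th-uniq}) gives uniqueness for $\alpha\ge\alpha_0$. The second one (Theorem \ref{th-non}) gives a continuum of solutions with the same data below $\alpha_0$. These data are carried by a very lacunary sequence of pairs of neighboring eigenfunctions. Each pair starts on the stable manifold of an unstable oscillation. If it is pushed off this manifold, it exchanges energy between its two modes before the damping removes it. The exchange changes the time integral of the tension by an amount that we compute (Lemma \ref{lem-out}). The next pair, which has a much lower frequency, feels this change as an impulse and is pushed off in turn. Thus a disturbance can descend from infinite frequency at $t=0$, or it can be absent.

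Several ingredients have precedents. The estimates of Section \ref{sec-lin} use the approximate energies of Colombini, De Giorgi and Spagnolo \cite{CDS}, which were adapted to structural damping in \cite{GG-lin}. Unstable simple modes of Kirchhoff equations were found in \cite{CW}, and averaging for these equations was developed in \cite{BH}. A chain of unstable modes that sends energy to high frequencies is used in \cite{GG-road,GG-bill} to obtain blow-up with an external force. The principle that an instability present at arbitrarily small scales may produce non-uniqueness comes from fluid dynamics \cite{JS,Vi,ABC}. Our proofs do not rely on the results of these papers.

The paper is organized as follows. Section \ref{sec-fr} fixes the notation and the assumptions on $A$. Section \ref{sec-lin} contains a decay estimate for the linear problem. The main results are stated in Section \ref{sec-main}, and examples are given in Section \ref{sec-ex}. The case $\alpha\ge\alpha_0$ is proved in Section \ref{sec-p1} and the case $\alpha<\alpha_0$ in Section \ref{sec-p2}.

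\section{Functional framework}\label{sec-fr}

From now on $\delta>0$ and $0<\sigma<1/2$ are fixed, and we put
\[
\gamma:=2\sigma\in(0,1),\qquad\text{so that}\qquad 4\alpha_0=1-\gamma.
\]

\subsection{The operator and the phase spaces}

Let $(\varphi_n)_{n\ge1}$ be an orthonormal basis of $H$ with
\[
A\varphi_n=\lambda_n^2\varphi_n,\qquad 0<\lambda_1\le\lambda_2\le\cdots,\qquad\lambda_n\to\infty.
\]
We call the numbers $\lambda_n$ the \emph{frequencies} of $A$. For $\alpha\ge0$ we let $\cH_\alpha:=D(A^{\alpha+1/2})\times D(A^\alpha)$, with the norm
\[
\|(u,v)\|_{\alpha}^2:=\sum_{n=1}^\infty\lambda_n^{4\alpha}\big(\lambda_n^2(u,\varphi_n)^2+(v,\varphi_n)^2\big).
\]
Thus $\cH_0$ is the energy space. For the non-uniqueness result we need one assumption on the spectrum.
\begin{itemize}
\item[(\textbf{HA})] The gaps between consecutive frequencies are bounded: $\sup_n(\lambda_{n+1}-\lambda_n)<\infty$.
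\end{itemize}

\subsection{The equations for the modes}

Given a function $u$ of $t$, we set
\[
x_n:=\lambda_n(u,\varphi_n),\qquad p_n:=(u',\varphi_n),\qquad z_n:=(x_n,p_n).
\]
The first line of \eqref{EQ} then reads
\begin{equation}\label{modes}
x_n'=\lambda_np_n,\qquad p_n'=-\lambda_nc(t)x_n-2\delta\lambda_n^\gamma p_n\qquad(n\ge1),
\end{equation}
with
\begin{equation}\label{coef}
c(t)=m\Big(\sum_{n=1}^\infty x_n(t)^2\Big).
\end{equation}
When two solutions are compared, a tilde marks the second one, and
\[
[f]:=\tilde f-f
\]
is the difference between the values of a quantity $f$ on the two solutions.

\section{The linear problem}\label{sec-lin}

We first regard $c$ as given and consider
\begin{equation}\label{lin}
x'=\lambda p,\qquad p'=-\lambda c(t)x-2\delta\lambda^\gamma p,\qquad z=(x,p).
\end{equation}

\begin{lemma}\label{lem-lin}
Let $c$ be continuous and $\bar c$ Lipschitz on $[0,T]$, both with values in $[\mu_1,\mu_2]\subset(0,\infty)$. Let $\lambda\ge\lambda_1$, and suppose that $|\bar c\,'|+\lambda|c-\bar c|\le B$ a.e. Then every solution of \eqref{lin} satisfies
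\[
|z(t)|\le C\exp\Big(\big(-\delta\lambda^\gamma+C\lambda^{2\gamma-1}+CB\big)(t-s)\Big)|z(s)|,\qquad 0\le s\le t\le T,
\]
where $C$ depends only on $\mu_1,\mu_2,\delta,\gamma,\lambda_1$.
\end{lemma}

\begin{proof}
Put $\beta=\delta\lambda^\gamma$, $v=p+\beta x/\lambda$ and $F=v^2+\bar cx^2$. Since $\beta/\lambda$ is bounded, $F$ is comparable to $|z|^2$. We have $x'=\lambda v-\beta x$ and $v'=-\lambda cx-\beta v+\beta^2x/\lambda$. Hence
\[
F'=-2\beta F+\bar c\,'x^2+2\lambda(\bar c-c)xv+2\beta^2\lambda^{-1}xv\le\big(-2\beta+CB+C\lambda^{2\gamma-1}\big)F,
\]
and the estimate follows by integration.
\end{proof}

We apply this to the coefficient generated by a solution of critical regularity.

\begin{theorem}\label{th-lin}
Let $m:[0,\infty)\to(0,\infty)$ be locally Lipschitz, let $(u,u')\in C([0,T];\cH_{\alpha_0})$, and put $c=m(|A^{1/2}u|^2)$. There is a constant $C$ such that, for every $n$, every solution of \eqref{lin} with $\lambda=\lambda_n$ satisfies
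\begin{equation}\label{prop}
|z(t)|\le Ce^{-\delta\lambda_n^\gamma(t-s)/2}|z(s)|,\qquad0\le s\le t\le T.
\end{equation}
\end{theorem}

\begin{proof}
Let $z_j=(x_j,p_j)$ be the modes of $u$, and take $\bar c=m(\sum_{\lambda_j\le\lambda}x_j^2)$. Since $x_j'=\lambda_jp_j$,
\[
|\bar c\,'|+\lambda|c-\bar c|\le C\sum_j\min\{\lambda_j,\lambda\}|z_j|^2\le C\lambda^\gamma\sum_j\min\{1,(\lambda_j/\lambda)^\gamma\}\,\lambda_j^{1-\gamma}|z_j|^2.
\]
The last sum is continuous in $t$ and decreases to $0$ as $\lambda\to\infty$. By Dini's theorem it does so uniformly on $[0,T]$. So Lemma \ref{lem-lin} applies with $B=o(\lambda^\gamma)$. As $\lambda^{2\gamma-1}=o(\lambda^\gamma)$, we get \eqref{prop} for all large $n$. The finitely many remaining $n$ only affect $C$.
\end{proof}

\section{The nonlinear problem}\label{sec-main}

\begin{definition}\label{def}
Let $\alpha\ge0$ and $(u_0,u_1)\in\cH_\alpha$. A function $u$ is a \emph{solution of class $\alpha$} of \eqref{EQ} on $[0,T]$ if the following conditions hold.
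\begin{itemize}
\item Regularity: $u\in C([0,T];D(A^{\alpha+1/2}))\cap C^1([0,T];D(A^\alpha))$.
\item Initial conditions: $u(0)=u_0$ and $u'(0)=u_1$.
\item Equation: the modes of $u$ satisfy \eqref{modes}--\eqref{coef} on $[0,T]$.
\end{itemize}
The solution is \emph{global} if these conditions hold for every $T>0$.
\end{definition}

Our first result concerns the critical and the more regular classes.

\begin{theorem}\label{th-uniq}
Let $m:[0,\infty)\to(0,\infty)$ be locally Lipschitz and let $\alpha\ge\alpha_0$. For every $(u_0,u_1)\in\cH_\alpha$ and every $T>0$, problem \eqref{EQ} has at most one solution of class $\alpha$ on $[0,T]$.
\end{theorem}

The second result is the principal one.

\begin{theorem}\label{th-non}
Let $m(s)=1+s$ and assume \emph{(\textbf{HA})}. There are initial data $(u_0,u_1)$, with modes $z_n(0)$ satisfying
\begin{equation}\label{data-reg}
\sum_{n=1}^\infty\frac{\lambda_n^{1-2\sigma}}{\log^4(2+\lambda_n)}\,|z_n(0)|^2<\infty,
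\end{equation}
for which \eqref{EQ} has a continuum of global solutions with the following properties.
\begin{enumerate}
\item Each of them is of class $\alpha$ for every $0\le\alpha<\alpha_0$.
\item Each of them belongs to $C^\infty((0,\infty);D(A^N))$ for every $N$.
\item Each of them satisfies, for all $t\ge0$, the energy identity
\begin{equation}\label{energy}
\mathcal E(t)+4\delta\int_0^t|A^{\sigma/2}u'(s)|^2ds=\mathcal E(0),\qquad\mathcal E:=|u'|^2+|A^{1/2}u|^2+\tfrac12|A^{1/2}u|^4.
\end{equation}
\item No two of them coincide on an interval $[0,\tau]$ with $\tau>0$.
\end{enumerate}
The data can be chosen so that the sum in \eqref{data-reg} is as small as we please.
\end{theorem}

Together the two theorems give a complete answer for the classical nonlinearity.

\begin{corollary}\label{cor}
Let $m(s)=1+s$, assume \emph{(\textbf{HA})}, and let $\alpha\ge0$ and $T>0$. Solutions of class $\alpha$ on $[0,T]$ are unique for all data in $\cH_\alpha$ if and only if $\alpha\ge(1-2\sigma)/4$. In particular, finite energy solutions are not unique for any $0<\sigma<1/2$.
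\end{corollary}

\section{Examples and concluding remarks}\label{sec-ex}

\subsection{The case of the Dirichlet Laplacian}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a nonempty bounded open set, and let $A$ be the Dirichlet Laplacian in $L^2(\Omega)$. Fix a nonzero $\chi\in C_c^\infty(\Omega)$ and put $v(x)=\chi(x)\cos(\mu x_1)$. For large $\mu$ we have $|(A-\mu^2)v|\le C\mu|v|$. Hence some frequency satisfies $|\lambda_n^2-\mu^2|\le C\mu$, and so $|\lambda_n-\mu|\le C$. This proves (\textbf{HA}).

If $\Omega$ is smooth and $0\le\alpha<1/4$, then $\cH_\alpha=(H^s\cap H^1_0)\times H^{s-1}$ with $s=1+2\alpha$. Corollary \ref{cor} takes the following form.

\begin{theorem}
Let $\Omega$ be smooth and bounded and let $1\le s<3/2$. Solutions of \eqref{PDE} with $(u,u_t)\in C([0,T];(H^s\cap H_0^1)\times H^{s-1})$ are determined by their initial data if and only if $s\ge\frac32-\sigma$.
\end{theorem}

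\subsection{The case of other boundary conditions and of fractional powers}

The test functions above have compact support. So (\textbf{HA}) holds for every positive self-adjoint realization of $-\Delta$ with compact resolvent, for instance under Robin conditions with a positive coefficient on a bounded Lipschitz domain. Also, if $A$ satisfies (\textbf{HA}), so does $A^s$ for $0<s<1$. All our results apply to these operators.

\subsection{Final remarks}

Theorem \ref{th-non} holds for $m(s)=m_0+m_1s$ with any $m_0,m_1>0$, since a rescaling of $u$ and $t$ reduces this law to $1+s$ and only changes $\delta$. We do not treat non-uniqueness for other nonlinearities. Our construction uses $\delta>0$ and $\sigma>0$ to separate the lifetimes of the different pairs of modes, and it makes no claim about the undamped equation. Finally, the data in \eqref{data-reg} miss the critical space only by a power of a logarithm. We have not tried to optimize this power.

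\section{Proofs in the case $\alpha\ge\alpha_0$}\label{sec-p1}

\begin{proof}[\textbf{Proof of Theorem \ref{th-uniq}}]
Let $u,\tilde u$ be two solutions of class $\alpha\ge\alpha_0$ with the same data. Theorem \ref{th-lin} applies to both coefficients $c$ and $\tilde c$. With $\beta_n=\delta\lambda_n^\gamma$ it gives
\[
|z_n(t)|+|\tilde z_n(t)|\le Ce^{-\beta_nt/2}|z_n(0)|.
\]
The difference $[z_n]$ vanishes at $t=0$. It solves \eqref{lin}, with coefficient $c$ and with the additional term $-\lambda_n[c]\tilde x_n$ in the second equation. By Duhamel's formula and \eqref{prop},
\[
|[z_n](t)|\le C\lambda_ne^{-\beta_nt/2}|z_n(0)|\int_0^t|[c](s)|\,ds.
\]
Since $m$ is locally Lipschitz,
\[
|[c](t)|\le C\sum_n\big(|z_n|+|\tilde z_n|\big)|[z_n]|\le g(t)\int_0^t|[c](s)|\,ds,\qquad g(t):=C\sum_n\lambda_ne^{-\beta_nt}|z_n(0)|^2.
\]
Now $\int_0^\infty g\,dt\le C\sum_n\lambda_n^{1-\gamma}|z_n(0)|^2=C\|(u_0,u_1)\|_{\alpha_0}^2<\infty$. Gronwall's lemma yields $[c]=0$, and therefore $u=\tilde u$.
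\end{proof}

\section{Proofs in the case $\alpha<\alpha_0$}\label{sec-p2}

In this section $m(s)=1+s$ and (\textbf{HA}) holds. We put $\Delta:=10^{-6}$ (the Laplacian will not appear again). We use two small absolute constants $0<2\eta<\eta_1<1/2$. The constant $\eta_1$ is fixed in the proof of Lemma \ref{lem-inst}, independently of $\eta$. Then $\eta$ is fixed in the proof of Lemma \ref{lem-quiet}. The last choice is that of a frequency $\ell_1$ of $A$, which is taken as large as needed.

\subsection{The data and the approximating systems}

Let $Q=4/\gamma>4$. By (\textbf{HA}) we can choose frequencies $\ell_k$ and $\hat\ell_k$ of $A$, for $k\ge1$, such that, with $L_k:=\log\ell_k$ and $\beta_k:=\delta\ell_k^\gamma$,
\[
\ell_k^Q\le\ell_{k+1}\le2\ell_k^Q,\qquad\Delta\beta_kL_k^3\le\hat\ell_k-\ell_k\le2\Delta\beta_kL_k^3.
\]
We fix one eigenfunction for each of these frequencies. The two modes with frequencies $\ell_k,\hat\ell_k$ form the \emph{level} $k$, and all other modes will be zero. Define $\eps_k$, $\nu_k$ and $T_k$ by
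\[
\hat\ell_k=\ell_k(1+\Delta\eps_k),\qquad\nu_k=\frac{\beta_k}{\ell_k\eps_k},\qquad T_k=\frac{L_k^2}{\beta_k}.
\]
Then
\begin{equation}\label{sizes}
L_k^3\le\nu_k^{-1}\le2L_k^3,\qquad\delta\ell_k^{\gamma-1}L_k^3\le\eps_k\le2\delta\ell_k^{\gamma-1}L_k^3.
\end{equation}

When working at level $k$ we drop the index and write $\ell,L,\beta,\eps,\nu,T$. The constants in $\lesssim$ and $O(\cdot)$ do not depend on $k$, on $\ell_1$, or on the parameters $K,\vartheta,\kappa$ introduced below. The symbol $o(1)$ means uniform convergence to $0$ as $\ell_1\to\infty$. The letter $\varrho$ stands for any quantity with
\[
|\varrho|\lesssim\ell_k^{-\theta}\quad\text{for some }\theta=\theta(\sigma)>0.
\]
It may change at each occurrence, and it absorbs all powers of $L_k$ and $L_{k+1}$. With $\ell_0:=1$, the choice of $Q$ gives
\begin{equation}\label{scales}
\eps=\varrho,\qquad\ell_{k-1}T=\varrho,\qquad\ell^2T_{k+1}=\varrho,\qquad\eps_{k+1}=\varrho\,\eps^3,\qquad\frac{\eps_{k+1}}{\beta_{k+1}}=\varrho\,\frac\eps\ell.
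\end{equation}

Denote the two modes of level $k$ by $(x_1,p_1)$ and $(x_2,p_2)$, and put
\[
y=y_k:=x_1^2+x_2^2,\qquad\Delta_1=0,\quad\Delta_2=\Delta,\qquad\Lambda_j=1+\Delta_j\eps.
\]
Their initial values depend on an angle $\vartheta_k\in[0,\pi/2]$:
\begin{equation}\label{data}
x_1(0)=0,\quad p_1(0)=\sqrt\eps,\qquad x_2(0)=-\sqrt\eps\,\eta\sin\vartheta_k,\quad p_2(0)=\sqrt\eps\,\eta\cos\vartheta_k.
\end{equation}
For $K\ge1$, $\vartheta\in[0,\pi/2]^K$ and $\kappa\in[0,1]$, let $U(K,\vartheta,\kappa)$ be the solution of the finite system \eqref{modes} for the levels $1,\dots,K$, with data \eqref{data} and with
\begin{equation}\label{approx}
c=1+\sum_{h=1}^{K+1}y_h,\qquad y_{K+1}(t):=\kappa\,\eps_{K+1}\mathbf 1_{[0,1/\ell_{K+1}]}(t).
\end{equation}
The term $y_{K+1}$ is an artificial disturbance which disappears as $K\to\infty$. Seen from a level $k\le K$, the coefficient is
\[
c=\omega^2+y+Y,\qquad\omega:=\Big(1+\sum_{h<k}y_h\Big)^{1/2},\qquad Y=Y_k:=\sum_{h>k}y_h,
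\]
and the equations are
\begin{equation}\label{level}
x_j'=\ell\Lambda_jp_j,\qquad p_j'=-\ell\Lambda_jc\,x_j-2\beta\Lambda_j^\gamma p_j\qquad(j=1,2).
\end{equation}

\subsection{Decay and averaging}

At level $k$ we introduce
\[
E:=p_1^2+p_2^2+\omega^2y+\tfrac12y^2,\qquad W:=\sum_{j=1}^2\Big(\frac{\Lambda_j^{\gamma-1}}{\ell}x_jp_j+\frac{\beta\Lambda_j^{2\gamma-2}}{\ell^2}x_j^2\Big).
\]
A direct computation from \eqref{level} gives
\begin{equation}\label{EW}
E'=-4\beta\sum_j\Lambda_j^\gamma p_j^2+(\omega^2)'y-Yy',\qquad W'=\sum_j\Lambda_j^\gamma(p_j^2-cx_j^2).
\end{equation}

\begin{lemma}\label{lem-dec}
The solution $U(K,\vartheta,\kappa)$ is global. At each level $k\le K$ and for all $t\ge0$,
\begin{equation}\label{dec}
\sum_j(x_j^2+p_j^2)\le2\eps e^{-\beta t},
\end{equation}
and
\begin{equation}\label{env}
\omega=1+o(1),\quad|(\omega^2)'|\lesssim\ell_{k-1},\quad|(\omega^2)''|\lesssim\ell_{k-1}^2,\quad0\le Y\lesssim\eps_{k+1}e^{-\beta_{k+1}t}.
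\end{equation}
\end{lemma}

\begin{proof}
Consider a time interval starting at $0$ on which \eqref{dec} holds at all levels with $4$ in place of $2$. On it \eqref{env} follows from \eqref{level} and \eqref{approx}. The function $F=E+2\beta W$ equals $(1+o(1))\sum_j(x_j^2+p_j^2)$. By \eqref{EW} and $\ell_{k-1}=\varrho\beta$,
\[
F'=-2\beta\sum_j\Lambda_j^\gamma(p_j^2+cx_j^2)+(\omega^2)'y-Yy'\le(-\beta+C\ell Y)F.
\]
By \eqref{scales} we have $\ell\int Y\,dt=\varrho$. So the left side of \eqref{dec} is at most $(1+o(1))(1+\eta^2)\eps e^{-\beta t}$. A continuity argument completes the proof.
\end{proof}

We shall often use the following consequences of \eqref{env} and \eqref{scales}. With $\omega_0:=\omega(0)$,
\begin{equation}\label{env2}
\omega(t)=\omega_0+\varrho\quad(0\le t\le T),\qquad\int_0^\infty Y\,dt=\varrho\,\frac\eps\ell.
\end{equation}

Next we pass to the slow time $s=\ell\eps t$, and denote $d/ds$ by a dot. The time $t=T$ corresponds to $s^*:=L^2/\nu\le2L^5$. Put
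\[
\phi:=\ell\int_0^t\omega\,dt',\qquad a_j:=\eps^{-1/2}e^{i\phi}(\omega x_j+ip_j),\qquad a=(a_1,a_2).
\]
By Lemma \ref{lem-dec} we have $|a|\le2$, $\dot\omega=\varrho$ and $Y/\eps=\varrho$. Also $\dot\phi=\omega/\eps$.

\begin{lemma}\label{lem-av}
There is a change of variables $b_j=a_j-\eps\omega^{-1}g_j(a,\omega,\phi)$ such that, with
\[
I_j:=|b_j|^2,\qquad I:=I_1+I_2,\qquad S:=b_1^2+b_2^2,
\]
we have
\begin{equation}\label{av}
\dot b_j=-\nu b_j-i\omega\Delta_jb_j-i\omega^{-3}\big(\tfrac14Ib_j+\tfrac18S\bar b_j\big)+R_j,\qquad R_j=\eps R_j^1+\dot\omega R_j^2+\frac Y\eps R_j^3.
\end{equation}
Here $g_j,R_j^1,R_j^2,R_j^3$ are functions of $(a,\omega,\phi)$. They are $O(|a_j|)$ and their first derivatives are $O(1)$, for $|a|\le2$ and $1\le\omega\le2$. In particular $R_j=\varrho|b_j|$, and
\begin{equation}\label{I}
I(s)=I(0)e^{-2\nu s}(1+\varrho)\quad(0\le s\le s^*),\qquad I(0)=1+\eta^2+o(1).
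\end{equation}
\end{lemma}

\begin{proof}
Write $a_je^{-i\phi}=X_j+iP_j$ with $X_j,P_j$ real. From \eqref{level} we get $\dot a_j=f_j+r_j$, where
\begin{align*}
f_j&=-i\omega\Delta_ja_j-ie^{i\phi}\big(\omega^{-3}|X|^2X_j+2\nu P_j\big),\\
r_j&=e^{i\phi}\Big(\frac{\dot\omega}{\omega}X_j-i\Lambda_j\frac{Y}{\eps\omega}X_j-i(\Lambda_j-1)\omega^{-3}|X|^2X_j-2i\nu(\Lambda_j^\gamma-1)P_j\Big).
\end{align*}
We have $e^{i\phi}X_j=\frac12(a_j+\bar a_je^{2i\phi})$ and
\begin{equation}\label{X2}
|X|^2=\tfrac12|a|^2+\tfrac12\Re\big((a_1^2+a_2^2)e^{-2i\phi}\big).
\end{equation}
So the mean value $\langle f_j\rangle$ of $f_j$ with respect to $\phi$ is the right side of \eqref{av} without $R_j$, evaluated at $a$. Let $g_j$ be the primitive of $f_j-\langle f_j\rangle$ in $\phi$ with mean value zero. Since $\dot\phi=\omega/\eps$,
\[
\dot b_j=\langle f_j\rangle(a,\omega)+r_j-\eps\omega^{-1}(D_ag_j)\dot a-\eps\,\partial_\omega(\omega^{-1}g_j)\dot\omega.
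\]
Replacing $a$ by $b$ in the first term gives \eqref{av}. All these functions are polynomials in $a,\bar a,e^{\pm i\phi}$, and in those with index $j$ every monomial contains $a_j$ or $\bar a_j$. This gives the stated bounds. Finally \eqref{av} implies
\begin{equation}\label{Idot}
\dot I=-2\nu I+2\Re(\bar b_1R_1+\bar b_2R_2),
\end{equation}
and \eqref{I} follows because $\varrho s^*=\varrho$.
\end{proof}

Where $b_1\ne0$ we set $w:=b_2/b_1=\xi+i\zeta$. Since $S=b_1^2(1+w^2)$ and $I_1=I/(1+|w|^2)$, equation \eqref{av} gives
\begin{equation}\label{w}
\dot w=-i\omega\Delta w-\frac{I\,(1+w^2)}{4\omega^3(1+|w|^2)}\,\zeta+\frac{R_2-wR_1}{b_1}.
\end{equation}
For $\omega=1$ the linear part of \eqref{w} at $w=0$ is
\begin{equation}\label{wlin}
\dot\xi=-\big(\tfrac14I-\Delta\big)\zeta,\qquad\dot\zeta=-\Delta\xi.
\end{equation}
This is a saddle as long as $I>4\Delta$.

\subsection{A solution that follows all the stable manifolds}

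\begin{lemma}\label{lem-quiet}
For every $K$ there is $\vartheta^K\in[0,\pi/2]^K$ such that, at every level $k\le K$, the solution $U(K,\vartheta^K,0)$ satisfies
\begin{equation}\label{quiet}
\sin\vartheta_k^K\ge\tfrac12\sqrt\Delta,\qquad|w(s)|\le2\eta\ \ (0\le s\le L^2),\qquad\int_0^{s^*}I_2\,ds\le\frac{\eta_1^2}{12}.
\end{equation}
\end{lemma}

\begin{proof}
Define $s_1$ by $e^{-2\nu s_1}=16\Delta$. Then $L^2<s_1<s^*$. By \eqref{I}, we have $15\Delta\le I\le2$ on $[0,s_1]$.

\textbf{Step 1}. Let $\vartheta$ be arbitrary and $\kappa=0$. While $s\le s_1$ and $|w|\le2\eta$, equation \eqref{w} differs from \eqref{wlin} by at most $(C\eta^2+o(1))|w|$, with $C$ absolute. Thus, for $\psi=\arg w$ and up to errors of size $C\eta^2+o(1)$,
\[
\dot\psi=-\Delta\cos^2\psi+\big(\tfrac14I-\Delta\big)\sin^2\psi,\qquad\frac d{ds}\log|w|=-\tfrac14I\sin\psi\cos\psi.
\]
Let $\psi_-=\arctan\sqrt\Delta$ and $\psi_+=\pi/4$. For $\eta$ small we obtain $\dot\psi<0$ at $\psi=\psi_-$, $\dot\psi>0$ at $\psi=\psi_+$, and
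\begin{equation}\label{contr}
\frac d{ds}\log|w|\le-\tfrac15\sqrt\Delta\,e^{-2\nu s}\qquad\text{if }\psi_-\le\psi\le\psi_+.
\end{equation}
By \eqref{data}, $w(0)=\eta e^{i\vartheta_k}(1+o(1))$. So the condition $|w|\le2\eta$ persists as long as $\psi$ stays in $[\psi_-,\psi_+]$.

\textbf{Step 2}. We define a number $\Psi_k(\vartheta)\in[\psi_-,\psi_+]$. It equals $\psi_-$ if $\psi(0)\le\psi_-$, and $\psi_+$ if $\psi(0)\ge\psi_+$. Otherwise it is the value of $\psi$ at its first exit from $(\psi_-,\psi_+)$, or $\psi(s_1)$ if there is no exit before $s_1$. Both end points are crossed transversally and outwards, so $\Psi_k$ is continuous on $[0,\pi/2]^K$. Moreover $\Psi_k=\psi_-$ on the face $\vartheta_k=0$, and $\Psi_k=\psi_+$ on the face $\vartheta_k=\pi/2$. By the Poincar\'e--Miranda theorem there is $\vartheta^K$ with $\Psi_k(\vartheta^K)=\pi/8$ for all $k\le K$. For this choice $\psi$ stays in $(\psi_-,\psi_+)$ on $[0,s_1]$, at every level. This proves the first two assertions in \eqref{quiet}.

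\textbf{Step 3}. By \eqref{contr}, $\int_0^{s_1}I_2\,ds\le C_1\eta^2$ with $C_1$ absolute. We take $\eta$ so small that $C_1\eta^2\le\eta_1^2/24$. Integrating \eqref{contr} also gives
\[
|b_2(s_1)|\lesssim e^{-\sqrt\Delta/(11\nu)}\le e^{-90\Delta/\nu}.
\]
On $[s_1,s^*]$, equations \eqref{av} and \eqref{I} give
\[
\frac d{ds}\log|b_2|\le\tfrac18I+\varrho\le\tfrac14e^{-2\nu s}+\varrho.
\]
The integral of the right side over $[s_1,s^*]$ is at most $2\Delta/\nu+\varrho$. Hence $|b_2|\lesssim e^{-\Delta L^3}$ there, and $\int_{s_1}^{s^*}I_2\,ds=\varrho$. The proof is complete.
\end{proof}

\subsection{The impulse produced by one level}

The next lemma says that a short disturbance of the coefficient acts on slow modes only through its time integral.

\begin{lemma}\label{lem-imp}
Consider finitely many modes $x=(x_n)$, $p=(p_n)$, with frequencies at most $\bar\lambda$, where $\bar\lambda\ge1$. Suppose that they solve \eqref{modes} with $c=1+|x|^2+Y$, where $Y$ is measurable and $0\le Y\le1$, and that $|x|^2+|p|^2\le1$. Take two such solutions with the same data, corresponding to $Y$ and $\tilde Y$. Put $\cG(t)=\int_0^t[Y]\,dt'$ and $\cG^*(t)=\sup_{[0,t]}|\cG|$. Then, for $0\le t\le1/\bar\lambda$,
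\begin{equation}\label{imp}
|[x]|+\big|\big([p_n]+\lambda_n\cG x_n\big)_n\big|\le C\bar\lambda^2t\,\cG^*(t),\qquad|[x]|+|[p]|\le C\bar\lambda\,\cG^*(t),
\end{equation}
where $C$ depends only on $\delta$.
\end{lemma}

\begin{proof}
Let $v_n=[p_n]+\lambda_n\cG x_n$. The term containing $[Y]$ cancels in the equation for $v_n$, and we find
\begin{align*}
[x_n]'&=\lambda_nv_n-\lambda_n^2\cG x_n,\\
v_n'&=-\lambda_n\tilde c\,[x_n]-\lambda_n\big[|x|^2\big]x_n-2\delta\lambda_n^\gamma(v_n-\lambda_n\cG x_n)+\lambda_n^2\cG p_n.
\end{align*}
The Euclidean norm $N$ of $([x],v)$ therefore satisfies $N'\le C\bar\lambda N+C\bar\lambda^2\cG^*$ and $N(0)=0$. Both estimates follow.
\end{proof}

We now compute the integral of the disturbance caused by a single level. Its leading part is the same for all solutions with given data. The next term measures how much energy has visited the second mode.

\begin{lemma}\label{lem-out}
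Compare $U(K,\vartheta,0)$ with $U(K,\vartheta,1)$. At a level $k\le K$ put $G(t):=\int_0^t[y]\,dt'$. Then
\begin{equation}\label{out1}
\sup_{[0,T]}|G|\lesssim L^5\,\frac\eps\ell,
\end{equation}
and
\begin{equation}\label{out2}
\omega_0^2\,G(T)=\frac\eps\ell\bigg(\Delta\Big(1-\frac\gamma2\Big)\int_0^{s^*}[I_2]\,ds+\varrho\bigg).
\end{equation}
\end{lemma}

\begin{proof}
Throughout, $0\le t\le T$. Put $\Gamma:=\sup_{[0,T]}|G|+\eps/\ell$. Let $\cD(t)$ be the Euclidean distance between the states of the two solutions in the levels below $k$ (so $\cD=0$ if $k=1$). We apply Lemma \ref{lem-imp} to those levels, with $\bar\lambda=2\ell_{k-1}$ and with $y+Y$ as the disturbance. In view of \eqref{env2} we get
\begin{equation}\label{D}
\cD\lesssim\ell_{k-1}\Gamma.
\end{equation}

\textbf{Step 1}. We derive an integral identity. By \eqref{EW},
\[
(E+4\beta W)'=-4\beta c\sum_j\Lambda_j^\gamma x_j^2+(\omega^2)'y-Yy'.
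\]
By \eqref{scales} we have $Y=O(\eps^3)$ and $Yy'/\beta=O(Y/\nu)=O(\eps^3)$. Also $\Lambda_2^\gamma=1+\gamma\Delta\eps+O(\eps^2)$. Hence
\[
\frac1{4\beta}(E+4\beta W)'=-\Theta y-y^2-\gamma\Delta\eps\,\omega^2x_2^2+O(\eps^3),\qquad\Theta:=\omega^2-\frac{(\omega^2)'}{4\beta}.
\]
By \eqref{env} and \eqref{scales}, $\Theta=\omega_0^2+\varrho$, $\int_0^T|\Theta'|\,dt=\varrho$ and $|[\Theta]|\lesssim\cD$. We write $[\Theta y]=\Theta G'+[\Theta]\tilde y$, integrate the first term by parts, and use \eqref{D} for the second. This gives $\int_0^t[\Theta y]\,dt'=\omega_0^2G(t)+\varrho\Gamma$. Since $\eps^3T=\varrho\,\eps/\ell$ and the two solutions have the same data,
\begin{equation}\label{id}
\frac{[E](t)}{4\beta}+[W](t)+\omega_0^2G(t)=-\int_0^t\big[y^2+\gamma\Delta\eps\,\omega^2x_2^2\big]dt'+\varrho\Gamma.
\end{equation}

\textbf{Step 2}. We prove \eqref{out1}. The second identity in \eqref{EW} gives $E=2\omega^2y+W'+O(\eps^2)$. Put $Z:=2\omega^2G+[W]$. Then
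\[
[E]=Z'-2(\omega^2)'G+O(\eps^2+\eps\cD).
\]
Furthermore $W=O(\eps/\ell)$, so that $\omega_0^2G=\frac12Z+O(\eps/\ell)+\varrho\Gamma$. We also have $\eps^2/\beta\le\eps^2T\lesssim L^5\eps/\ell$. Inserting all this in \eqref{id}, we find
\[
|Z'+2\beta Z|\le\beta\Big(CL^5\frac\eps\ell+|\varrho|\Gamma\Big),\qquad Z(0)=0.
\]
Thus $|Z|$, and then $\Gamma$, are bounded by $CL^5\eps/\ell+|\varrho|\Gamma$. Absorbing the last term gives \eqref{out1}.

\textbf{Step 3}. We take $t=T$ in \eqref{id}. By \eqref{dec}, the first two terms contain the factor $e^{-L^2}$, so they are of the form $\varrho\,\eps/\ell$. By Step 2 the same is true of $\varrho\Gamma$. In the integral we use $y=\eps\omega^{-2}|X|^2$, $\omega^2x_2^2=\eps X_2^2$ and $dt=ds/(\ell\eps)$. Since $\dot a=O(1)$, $\dot\omega=O(1)$ and $\dot\phi=\omega/\eps$, an integration by parts shows that every nonconstant harmonic in $\phi$ contributes $O(\eps s^*)=\varrho$ to the integral in $s$. The mean values are given by \eqref{X2}. Replacing $a$ by $b$ and $\omega$ by $\omega_0$, we obtain
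\[
\omega_0^2G(T)=-\frac\eps\ell\bigg(\int_0^{s^*}\Big[\frac{I^2}{4\omega_0^4}+\frac{|S|^2}{8\omega_0^4}+\frac{\gamma\Delta}2I_2\Big]ds+\varrho\bigg).
\]
The two solutions have the same $I(0)$, so $[I^2]=\varrho$ by \eqref{I}.

It remains to eliminate $|S|^2$. Let $\mathsf h:=\omega_0\Delta I_2+\frac1{16}\omega_0^{-3}|S|^2$. On $[0,s^*]$, equation \eqref{av} can be written as
\[
\dot b_j=-\nu b_j-i\frac{\partial\mathsf h}{\partial\bar b_j}-\frac i4\omega_0^{-3}Ib_j+\varrho.
\]
The second and third terms do not change $\mathsf h$. Therefore
\[
\dot{\mathsf h}=-2\nu\omega_0\Big(\Delta I_2+\frac{|S|^2}{8\omega_0^4}\Big)+\varrho.
\]
We have $[\mathsf h](0)=0$, and $\mathsf h(s^*)=\varrho$ for both solutions. Since $\varrho s^*/\nu=\varrho$, it follows that
\[
\int_0^{s^*}\frac{[|S|^2]}{8\omega_0^4}\,ds=-\Delta\int_0^{s^*}[I_2]\,ds+\varrho.
\]
This proves \eqref{out2}.
\end{proof}

\subsection{The descent of the disturbance}

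From now on we compare $U=U(K,\vartheta^K,0)$ with $\tilde U=U(K,\vartheta^K,1)$. For $1\le k\le K$ we put
\[
\cG_k(t):=\int_0^t[Y_k]\,dt',\qquad c_0:=\frac{\Delta\eta_1^2}{50}.
\]

\begin{lemma}\label{lem-inst}
Let $1\le k\le K$, and suppose that
\begin{equation}\label{Hk}
\cG_k(T_{k+1})\ge c_0\,\frac{\eps_{k+1}}{\ell_{k+1}}.
\end{equation}
Then, at level $k$,
\begin{equation}\label{loud}
\int_0^{s^*}\tilde I_2\,ds\ge\frac{\eta_1^2}6.
\end{equation}
\end{lemma}

\begin{proof}
Put $q:=\ell\,\cG_k(T_{k+1})$. Then $q\gtrsim\ell^{-2Q}$. By \eqref{env} and $\beta_{k+1}T_{k+1}=L_{k+1}^2$,
\begin{equation}\label{tail}
\frac{Y+\tilde Y}{\eps}=\varrho q\quad\text{for }t\ge T_{k+1},\qquad\int_{T_{k+1}}^\infty(Y+\tilde Y)\,dt=\varrho\,\frac q\ell.
\end{equation}
If $k<K$, we use \eqref{out1} and \eqref{env2} at level $k+1$; if $k=K$, we use \eqref{approx}. In both cases we get, together with \eqref{tail},
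\begin{equation}\label{Gsup}
\sup_{t\ge0}|\cG_k(t)|\lesssim L^5\,\frac q\ell.
\end{equation}

\textbf{Step 1}. We determine the difference at the time $t=T_{k+1}$, which corresponds to $s_0:=\ell\eps T_{k+1}\le1$. Apply Lemma \ref{lem-imp} to the levels $1,\dots,k$, with $\bar\lambda=2\ell$. By \eqref{Gsup} and \eqref{scales}, the right side of the first inequality in \eqref{imp} is $\varrho\sqrt\eps\,q$ on $[0,T_{k+1}]$. On this interval $x_j=x_j(0)+\varrho\sqrt\eps$. So \eqref{data} gives, at $t=T_{k+1}$,
\[
[x_j]=\varrho\sqrt\eps\,q,\qquad[p_1]=\varrho\sqrt\eps\,q,\qquad[p_2]=\sqrt\eps\,q\,(\eta\sin\vartheta_k^K+\varrho).
\]
At that time we also have $[\omega]=\varrho q$, $[\phi]=\varrho q$, $\phi=\varrho$, and $b_1,\tilde b_1=i+\varrho$. Hence $[b_1]=\varrho q$ and $[b_2]=iq\eta\sin\vartheta^K_k+\varrho q$. Since $\sin\vartheta_k^K\ge\frac12\sqrt\Delta$, we conclude that
\begin{equation}\label{start}
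[w](s_0)=q\eta\sin\vartheta_k^K\,(1+\varrho),\qquad|[I](s_0)|\le2|[w](s_0)|.
\end{equation}

\textbf{Step 2}. We claim that $|\tilde b_2|\ge\eta_1|\tilde b_1|$ at some $s\le L^2$. Suppose not. Then $|w|,|\tilde w|\le\eta_1$ on $[0,L^2]$. By \eqref{I} and $\nu L^2\le1/L$, both $I$ and $\tilde I$ equal $1+\eta^2+o(1)$ there. For $s_0\le s\le L^2$ let
\[
d(s):=\sup_{[s_0,s]}|[b]|,\qquad d_w(s):=\sup_{[s_0,s]}|[w]|,\qquad e(s):=\sup_{[s_0,s]}\big(|[\omega]|+|[\phi]|\big).
\]
By Step 1, $q\lesssim d$ and $q\lesssim d_w$.

We first control the influence of the lower levels. We have $|[y]|\lesssim\eps(d+e)$ up to the slow time $s$; on $[0,s_0]$ this follows from Step 1. Let $\cD$ be as in the proof of Lemma \ref{lem-out}. Lemma \ref{lem-imp} and \eqref{Gsup} give, up to the slow time $s$,
\[
\cD\lesssim\frac{\ell_{k-1}}\ell L^5(d+e).
\]
Now $|[\omega]|+|[\dot\omega]|\lesssim\cD$ and $|[\phi]|\lesssim\ell T\sup\cD$. Since $\ell_{k-1}T=\varrho$, it follows that $e=\varrho d$ and $[\dot\omega]=\varrho d$. Together with \eqref{tail} and the form of $R_j$ in \eqref{av}, this yields
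\begin{equation}\label{Rdiff}
[R_j]=\varrho d.
\end{equation}

By \eqref{Idot}, \eqref{start} and \eqref{Rdiff} we have $|[I]|\le2d_w+|\varrho|d$. By \eqref{av}, the derivative of $\arg b_1$ is a smooth function of $(I,w,\omega)$ plus $\Im(R_1/b_1)$. So $|[\arg b_1]|\lesssim L^2d_w+|\varrho|d$. As $b$ is a smooth function of $(I,w,\arg b_1)$, we conclude that $d\lesssim L^2d_w$. In particular $\varrho d=\varrho d_w$.

We can now subtract the two equations \eqref{w}. The derivative of their main part with respect to $I$ is $O(\eta_1)$. With $g:=\frac14-\Delta$ we get
\[
\Big|\frac d{ds}[\xi]+g[\zeta]\Big|+\Big|\frac d{ds}[\zeta]+\Delta[\xi]\Big|\le\big(C\eta_1+o(1)\big)d_w,
\]
where $C$ is absolute. Put $N_\pm:=\sqrt\Delta\,[\xi]\mp\sqrt g\,[\zeta]$ and $\mu:=\sqrt{g\Delta}$. We fix $\eta_1$ so small that the last inequality implies
\[
|\dot N_+-\mu N_+|+|\dot N_-+\mu N_-|\le\frac\mu8\sup_{[s_0,s]}\max\{|N_+|,|N_-|\}.
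\]
By \eqref{start}, $N_+(s_0)\gtrsim q$ and $|N_-(s_0)|<2N_+(s_0)$. As long as $N_+$ has been nondecreasing and $|N_-|\le2N_+$, the right side is at most $\mu N_+/4$. Then $\dot N_+\ge\frac34\mu N_+$, and $|N_-|$ decreases at any point where $|N_-|=2N_+$. So both properties persist up to $s=L^2$, and
\[
N_+(L^2)\gtrsim\ell^{-2Q}e^{\mu L^2/2}.
\]
Since $L=\log\ell$, this is incompatible with $|[w]|\le2\eta_1$ when $\ell_1$ is large. The claim is proved.

\textbf{Step 3}. At the time given by Step 2 we have $\tilde I_2\ge\eta_1^2/2$. By \eqref{av}, $\frac d{ds}\log|\tilde b_2|\ge-\frac12$. So $\tilde I_2\ge\eta_1^2/6$ during the following unit interval, which proves \eqref{loud}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th-non}}]
We proceed in three steps.

\textbf{Step 1}. We show that \eqref{loud} holds at every level $k\le K$. For $k=K$, condition \eqref{Hk} is true by \eqref{approx}. Suppose that it holds for some $k\le K$. By Lemmas \ref{lem-inst} and \ref{lem-quiet}, at level $k$ we have \eqref{loud} and $\int_0^{s^*}[I_2]\,ds\ge\eta_1^2/12$. If $k\ge2$, then $Y_{k-1}=y_k+Y_k$, and \eqref{out2} and \eqref{env2} give
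\[
\cG_{k-1}(T_k)\ge\frac{\eps_k}{\ell_k}\Big(\frac{\Delta\eta_1^2}{24}-o(1)\Big)\ge c_0\,\frac{\eps_k}{\ell_k}.
\]
This is \eqref{Hk} for $k-1$. The assertion follows by downward induction.

\textbf{Step 2}. Let $\mathcal N$ denote the quantity $\int_0^{s^*}I_2\,ds$ at level $1$. At this level $\omega=1$ and $\phi=\ell_1t$. So $\mathcal N$ is a fixed continuous functional of the two lowest modes on $[0,T_1]$. Its value on $U(K,\vartheta^K,\kappa)$ depends continuously on $\kappa$. It is at most $\eta_1^2/12$ for $\kappa=0$, and at least $\eta_1^2/6$ for $\kappa=1$. Hence for each $r\in[\eta_1^2/12,\eta_1^2/6]$ there is $\kappa_K(r)\in[0,1]$ for which $\mathcal N=r$.

We now choose a sequence $K\to\infty$ along which $\vartheta_k^K\to\vartheta_k^\infty$ for every $k$. Let $(u_0,u_1)$ be given by \eqref{data} with the angles $\vartheta^\infty_k$. These data do not depend on $r$. By \eqref{sizes}, the sum in \eqref{data-reg} is $O(\sum_kL_k^{-1})=O(L_1^{-1})$. So it is finite, and it is as small as we please.

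\textbf{Step 3}. Fix $r$, and consider the solutions $U(K,\vartheta^K,\kappa_K(r))$ along this sequence. By Lemma \ref{lem-dec}, each mode is bounded and Lipschitz in $t$, uniformly in $K$. Along a further subsequence all modes converge locally uniformly on $[0,\infty)$. Since $\sum_k\eps_k<\infty$ and $y_{K+1}\le\eps_{K+1}\to0$, the coefficients \eqref{approx} converge locally uniformly to $1+\sum_ky_k$. The limit $u^r$ therefore solves \eqref{modes}--\eqref{coef} with data $(u_0,u_1)$. It satisfies \eqref{dec} at every level, and $\mathcal N(u^r)=r$.

If $\alpha<\alpha_0$, then $\sum_k\ell_k^{4\alpha}\eps_k<\infty$ by \eqref{sizes}. So (1) follows from \eqref{dec} by dominated convergence. For $t>0$, the factor $e^{-\delta\ell_k^\gamma t}$ in \eqref{dec} shows that $(u^r,(u^r)')$ is continuous in every $\cH_\alpha$. Repeated differentiation of the equation then gives (2). The identity \eqref{energy} between two positive times follows on multiplying the equation by $(u^r)'$. It extends to the initial time by continuity in $\cH_0$, and this proves (3).

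Finally, suppose that $u^r$ and $u^{r'}$ coincide on $[0,\tau]$ with $\tau>0$. By (2) and Theorem \ref{th-uniq}, applied from the time $\tau$, they coincide for all times. Then $r=\mathcal N(u^r)=\mathcal N(u^{r'})=r'$. This proves (4) and completes the proof.
\end{proof}

\end{document}
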